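\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gdim}{Gdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
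\newcommand{\Rb}{\overline{R}}

\begin{document}

\title[Parameter ideals of finite G-dimension in domains]{Parameter ideals of finite G-dimension\\ in non-Cohen--Macaulay domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Rb$ be a complete Cohen--Macaulay local algebra of dimension $d\ge 2$ over an algebraically closed residue field. We prove that $\Rb$ has a proper subring $R$ of finite colength in which some parameter ideal $Q$ is totally reflexive. Thus $R/Q$ has finite G-dimension and $\Ext^i_R(R/Q,R)=0$ for all $i\ne1$, although $R$ has depth one. In particular, Takahashi's conjecture fails for complete domains with an isolated singularity, in every dimension at least two. The construction also gives prime ideals of finite projective dimension which violate the dimension inequality of Peskine and Szpiro.
\end{abstract}

\maketitle
\tableofcontents

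\section{Introduction}

All rings in this paper are commutative and Noetherian. A local ring having a nonzero module of finite length and finite projective dimension is Cohen--Macaulay, by the intersection theorem. We are concerned with the analogue for G-dimension, proposed by Takahashi \cite{T}; see also \cite{CFH}.

\begin{conj}\label{conj}
A local ring having a nonzero module of finite length and finite G-dimension is Cohen--Macaulay.
\end{conj}

The conjecture is known for quasi-Buchsbaum rings and for quasi-specializations of G-regular rings \cite{DMTT}. Goto, Hayasaka and Takahashi \cite{GHT} observed that it would follow if $\Ext^d_R(M,R)\ne0$ held for all nonzero modules $M$ of finite length, where $d=\dim R$. They tested this on $M=R/Q$ for parameter ideals $Q$, and found rings with $\Ext^d_R(R/Q,R)=0$. Those rings have embedded primes, and they showed that their one-dimensional examples have $\Gdim_R R/Q=\infty$. One may therefore ask whether the conjecture holds at least for parameter ideals, and at least for rings with good geometry.

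\begin{ques}\label{ques}
Let $R$ be a complete local domain with an isolated singularity, and let $Q$ be a parameter ideal of finite G-dimension. Must $R$ be Cohen--Macaulay?
\end{ques}

The answer is no. In fact, the punctured spectrum can be that of an arbitrary Cohen--Macaulay ring.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field, and let $\Rb$ be a complete Cohen--Macaulay local $k$-algebra with residue field $k$ and dimension $d\ge2$. Then there exist a complete local $k$-subalgebra $R\subseteq\Rb$ with $0<\dim_k\Rb/R<\infty$ and a parameter ideal $Q$ of $R$ which is a totally reflexive $R$-module. In particular,
$$\depth R=\Gdim_RR/Q=1<d,\qquad \Ext^i_R(R/Q,R)=0\ \text{ for all } i\ne1.$$
\end{thm}

A domain of positive dimension has positive depth, and this is the only restriction on the two invariants.

\begin{cor}\label{domains}
For all integers $1\le t<d$ there is a complete local domain $R$ of depth $t$ and dimension $d$ having a parameter ideal $Q$ with $\Gdim_RR/Q=t$. This ring also has a nonzero module of finite length and finite Gorenstein injective dimension. For $t=1$, one can take $R$ to have an isolated singularity and regular normalization.
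\end{cor}

Thus Conjecture \ref{conj} and the Gorenstein version of Bass's question both fail for these domains. So does the new intersection theorem for totally reflexive modules considered in \cite{DMTT}: the complex $0\to Q\to R\to 0$ of Theorem \ref{main} has length one and nonzero homology of finite length.

The closest earlier work concerns the dimension inequality conjectured by Peskine and Szpiro \cite{PS}. It asserts that $\dim M+\dim N\le\dim B$ whenever $M$ has finite projective dimension over a local ring $B$ and $M\otimes_BN$ is nonzero of finite length. Ma \cite{Ma} recently disproved it, by Milnor patching applied to the module of Dutta, Hochster and McLaughlin \cite{DHM}. KC \cite{KC} gave further counterexamples, some over Gorenstein rings. Our proof also rests on a failure of this inequality. However, the ambient rings in those counterexamples are reducible and the modules are not unmixed, whereas we need an unmixed module which is moreover a ring. We use no patching, and we obtain the following.

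\begin{cor}\label{prime}
For every $d\ge2$ there exist a complete normal Gorenstein local domain $B$, a prime ideal $\mathfrak P$ of finite projective dimension and an ideal $J$ of height one such that $\dim B/\mathfrak P=d$ and $B/(\mathfrak P+J)$ is nonzero of finite length.
\end{cor}

Here is the idea of the proof. We make $\Rb$ a finite algebra over the completed cone $A$ over $(\PP^{d-1})^3$, in such a way that $\Spec\Rb$ meets a certain divisor only at the closed point. We then cut out $R$ as the kernel of a map $\lambda$ onto a module $L$ of finite length, where $\lambda$ is an isomorphism in the singularity category of $A$. The use of K-theory of cones to produce modules of finite projective dimension goes back to Roberts and Srinivas \cite{RS}. The main difficulty is to make $\lambda$ surjective and its kernel closed under multiplication. We achieve both by bounding the Loewy length of $L$ \emph{before} choosing the map $A\to\Rb$.

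The bound is proved in Section 2. In Section 3 we construct $A$ and the map, and in Section 4 we build submodules of finite projective dimension by induction on dimension. Theorem \ref{main} is proved in Section 5. Section 6 contains the proofs of the corollaries and a discussion of normal rings and graded rings, two cases which we do not settle.

\section{Preliminaries}

Modules are finitely generated. A module is \emph{totally reflexive} if it is the cokernel of a differential in an exact complex of finite free modules whose dual is also exact. The \emph{G-dimension} of $M$ is the least length of a resolution of $M$ by totally reflexive modules. If $M\neq0$ has finite G-dimension over a local ring $R$, then
\begin{equation}\label{AB}
\Gdim_RM=\depth R-\depth M=\sup\{i\mid\Ext_R^i(M,R)\ne0\};
\end{equation}
see \cite{C}. In this section $(A,\m)$ is a Gorenstein local ring of dimension $n>0$.

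\begin{lem}\label{basechange}
Let $\fb\subseteq\m$ be an ideal which is a maximal Cohen--Macaulay $A$-module. Let $R$ be a module-finite local $A$-algebra of finite projective dimension over $A$, with $\depth R>0$ and $\ell(R/\fb R)<\infty$. Then $\fb R$ is a totally reflexive $R$-module, and $\depth R=1$.
\end{lem}

\begin{proof}
The $A$-module $\fb$ is totally reflexive; let $F$ be a complex as in the definition. An exact complex of free $A$-modules remains exact after tensoring with a module of finite projective dimension. Hence $F\otimes_AR$ and its $R$-dual $\Hom_A(F,A)\otimes_AR$ are exact, and $\fb\otimes_AR$ is totally reflexive over $R$. In particular it embeds in a free $R$-module, so it has no nonzero submodule of finite length. The kernel $\Tor^A_1(A/\fb,R)$ of $\fb\otimes_AR\to\fb R$ has finite length, and thus vanishes. Now $\Gdim_RR/\fb R\le1$, and \eqref{AB} gives $\depth R=1$.
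\end{proof}

Let $\D$ be the singularity category of $A$, that is, the quotient of the bounded derived category by the perfect complexes. We use the following facts from \cite{B}. A module is zero in $\D$ if and only if it has finite projective dimension. Every object of $\D$ is isomorphic to a maximal Cohen--Macaulay module. If $Y$ is such a module, then $\Hom_A(Y,W)\to\Hom_\D(Y,W)$ is surjective for every module $W$. Finally, $K_0(\D)=G_0(A)/\mathbb Z[A]$. We call an $A$-linear map a \emph{stable isomorphism} if it is invertible in $\D$.

For the rest of this section, assume that $x=x_1,\dots,x_n$ is a system of parameters of $A$ which annihilates every morphism of $\D$. Put
$$x^b=x_1^b,\dots,x_n^b,\qquad C_b=A/(x^b),\qquad \kappa=2^n.$$
The ring $C_b$ is self-injective and is zero in $\D$. Therefore every shift of a $C_b$-module is isomorphic in $\D$ to a $C_b$-module. Consider the following condition of Artin--Rees type on an $A$-module $X$.
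\begin{enumerate}
\item[$(U_b)$] The natural map $\Tor^A_i(X,C_{2b})\to\Tor_i^A(X,C_b)$ is zero for all $i\ge1$.
\end{enumerate}
This map is induced by the map of Koszul complexes $K(x^{2b};X)\to K(x^b;X)$ which multiplies the $j$th exterior generator by $x_j^b$. In particular, a $C_b$-module satisfies $(U_{b'})$ for all $b'\ge b$.

\begin{lem}\label{represent}
Let $f\colon X\to W$ be a morphism in $\D$, where $W$ is a $C_b$-module and $X$ is a module satisfying $(U_{2^lb})$ for $0\le l<n$. Then $f$ is the composite of an $A$-linear map $X\to L$, where $L$ is a $C_{\kappa b}$-module, and an isomorphism $L\to W$ in $\D$.
\end{lem}

\begin{proof}
Take exact sequences $0\to X_i\to F_{i-1}\to X_{i-1}\to0$ with $F_{i-1}$ free and $X_0=X$. Let $L_n$ be an $n$th syzygy of $W$ over $C_b$. As $X_n$ is maximal Cohen--Macaulay, $f[-n]$ is represented by an $A$-linear map $\lambda_n\colon X_n\to L_n$.

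Let $1\le i\le n$ and $b'=2^{n-i}b$. Suppose that $f[-i]$ is represented by $\lambda_i\colon X_i\to L_i$, where $L_i$ is a $C_{b'}$-module. For any ideal $I$ we have $\Tor^A_i(X,A/I)=(X_i\cap IF_{i-1})/IX_i$. So $(U_{b'})$ gives
$$X_i\cap(x^{2b'})F_{i-1}\subseteq(x^{b'})X_i\subseteq\ker\lambda_i.$$
Embed $L_i$ in a free $C_{2b'}$-module $G$. Since $G$ is injective over $C_{2b'}$, the map $\lambda_i$ extends to $F_{i-1}\to G$. This induces $\lambda_{i-1}\colon X_{i-1}\to L_{i-1}:=G/L_i$. Both $F_{i-1}$ and $G$ are zero in $\D$, so the connecting morphisms identify $\lambda_{i-1}$ with $\lambda_i[1]$. The map $\lambda_0$ is the required one.
\end{proof}

\begin{lem}\label{cone}
The cone of a morphism in $\D$ between $C_b$-modules is isomorphic to a $C_{\kappa b}$-module.
\end{lem}

\begin{proof}
By Lemma \ref{represent} we may assume that the morphism is a linear map $W\to L$ of $C_{\kappa b}$-modules. Embed $W$ in a free $C_{\kappa b}$-module $G$. The cokernel of $W\to L\oplus G$ is isomorphic to the cone.
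\end{proof}

\begin{prop}\label{uniform}
Let $X$ be an $A$-module with $[X]=0$ in $G_0(A)$ which satisfies $(U_b)$ for all $b\le\kappa^3$. Then there is a stable isomorphism $X\to L$ with $(x^{\kappa^3})L=0$.
\end{prop}

\begin{proof}
If $Y$ is maximal Cohen--Macaulay, then $Y/(x)Y\cong K(x;Y)$ in $\D$, and this is an iterated cone of zero morphisms. Hence every object of $\D$ is a direct summand of a $C_1$-module.

Since $[X]=0$ in $K_0(\D)$, Landsburg's criterion \cite[Lemma 2.4]{Th} gives two exact triangles
$$W_1\to W_2\to W_3\to W_1[1],\qquad W_1\to W_2\oplus X\to W_3\to W_1[1].$$
After adding the same split triangles to both, we may assume that $W_1$ and $W_3$ are $C_1$-modules. By Lemma \ref{cone}, both $W_2$ and $W_2\oplus X$ are isomorphic to $C_\kappa$-modules. Therefore $X$, the cone of $W_2\to W_2\oplus X$, is isomorphic to a $C_{\kappa^2}$-module. Apply Lemma \ref{represent} to this isomorphism.
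\end{proof}

\section{The Segre cone}

From now on we fix an algebraically closed field $k$ and an integer $d\ge2$, and put $n=3d-2$ and $\kappa=2^n$. Consider the standard graded polynomial ring in the $n$ variables
$$\xi_1,\dots,\xi_d,\quad\sigma_2,\dots,\sigma_d,\quad\tau_2,\dots,\tau_d,$$
and set $\sigma_1=\tau_1=1$. Let
$$A^\circ=k[\xi_i\sigma_j\tau_l\mid1\le i,j,l\le d],\qquad\fb^\circ=(\xi_1,\dots,\xi_d)A^\circ.$$
The ring $A^\circ$ is the coordinate ring of the cone over the Segre embedding of $Y=(\PP^{d-1})^3$. Unless otherwise stated it carries the grading inherited from the polynomial ring, so its generators have degrees $1$, $2$ and $3$. Let $(A,\m)$ be its completion at the vertex, and put $\fb=\fb^\circ A$.

\begin{lem}\label{segre}
\begin{enumerate}
\item The ring $A$ is a normal Gorenstein domain of dimension $n$ with an isolated singularity, and $\fb$ is a maximal Cohen--Macaulay $A$-module.
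\item There is a system of parameters $x$ of $A$, consisting of forms in $A^\circ$ of one degree $\delta$, which annihilates every morphism of $\D$.
\item The class in $G_0(A^\circ)$ of a module of dimension at most $d$ is a torsion element.
\end{enumerate}
\end{lem}

\begin{proof}
(1) With the Segre grading we have
$$A^\circ=\bigoplus_jH^0(Y,\cO(j,j,j)),\qquad\fb^\circ\cong\bigoplus_jH^0(Y,\cO(j+1,j,j)).$$
Since $d\ge2$, the K\"unneth formula shows that none of these line bundles has intermediate cohomology. Moreover $Y$ is smooth and $\omega_Y=\cO(-d,-d,-d)$. The assertions follow.

(2) The Jacobian ideal of $A$ is $\m$-primary, and it annihilates $\Ext^{n+1}_A(M,M')$ for all modules $M,M'$; see \cite[Theorem 5.3]{W}, and also \cite[Chapter 6]{Yo}. For maximal Cohen--Macaulay modules one has $\Hom_\D(M,M')\cong\Ext_A^{n+1}(M,\Omega^{n+1}M')$. So $n$ general forms of a large degree $\delta$ divisible by $6$ will do.

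(3) Filter $G_0(A^\circ)$ by dimension of support. The $i$th graded piece is a quotient of the Chow group $\CH_i(\Spec A^\circ)$ \cite[Example 15.1.5]{F}. This group is zero for $i=0$. For $i>0$ it is the cokernel of multiplication by the hyperplane class $\CH_i(Y)\to\CH_{i-1}(Y)$ \cite[Example 2.6.3]{F}. The Chow ring of $Y$ is the cohomology ring of $(\PP^{d-1}_{\mathbb C})^3$. By the hard Lefschetz theorem, the cokernel is finite whenever $2i\le\dim Y+1=3d-2$. This holds for all $i\le d$.
\end{proof}

Fix $x$ and $\delta$ as in (2), and an integer $a$ such that
\begin{equation}\label{defa}
a\ge\delta\kappa^3,\qquad\m^a\subseteq(x^{\kappa^3}).
\end{equation}
It is essential that $a$ is chosen now, before the curve and the map $\varphi$ below.

We have $A^\circ[\xi_i^{-1}]=k[\xi,\sigma,\tau][\xi_i^{-1}]$. So the complement $\mathcal U$ of $V_+(\fb^\circ)$ in $\Proj A^\circ$ is the open subset of $\PP^{n-1}$ where some $\xi_i$ is nonzero.

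\begin{lem}\label{curve}
There is an ideal $\fc^\circ$ of $A^\circ$, generated by a regular sequence of $n-1$ forms of degree $6d^2a$, such that $T^\circ=A^\circ/\fc^\circ$ is reduced and $\Proj T^\circ\subseteq\mathcal U$.
\end{lem}

\begin{proof}
Put $m=6d^2a$. The linear system $A^\circ_m$ contains a power of each generator of $A^\circ$, so it has no base points. It contains $\xi_i^{m-1}y$ for every $i$ and every variable $y$, so it restricts to an immersion of $\mathcal U$. As $\dim V_+(\fb^\circ)\le n-2$, a general choice of $n-1$ members has no common zero on $V_+(\fb^\circ)$. By Bertini's theorem it cuts out a reduced finite subscheme of $\mathcal U$. Hence the forms are a regular sequence and $T^\circ$ is Cohen--Macaulay of dimension one. Since each $\xi_i$ has degree one, the rings $T^\circ[\xi_i^{-1}]$ are reduced. Thus $T^\circ$ is reduced.
\end{proof}

Put $\fc=\fc^\circ A$ and $T=A/\fc$. Then $T$ has finite projective dimension over $A$, and $\fc\subseteq\m^{2d^2a}\subseteq\m^a$. Let $P_1,\dots,P_r\in k^n$ represent the points of $\Proj T^\circ$. Choose a linear form $\zeta$ in $\xi_1,\dots,\xi_d$ which vanishes at no $P_\nu$.

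Let $S^\circ=k[s_1,\dots,s_d]$, with completion $(S,\n)$. Choose distinct $c_1,\dots,c_r\in k$, and put
$$h_2=\prod_{\nu=1}^r(s_2-c_\nu s_1),\qquad h_i=s_i\quad(3\le i\le d).$$
Then $\fh^\circ=(h_2,\dots,h_d)S^\circ$ is the ideal of the union of the $r$ lines through the points $p_\nu=(1,c_\nu,0,\dots,0)$. We put $\fh=\fh^\circ S$ and
$$S_i=S/(h_{i+1},\dots,h_d)\qquad(1\le i\le d).$$
Thus $S_d=S$, $S_{i-1}=S_i/h_iS_i$ and $S_1=S/\fh$. For $i\ge2$, the ring $S_i$ is a power series ring in $i$ variables.

Send each of the $n$ variables $y$ to a form $\varphi(y)\in S^\circ$ of degree $r$ such that $\varphi(y)(p_\nu)=y(P_\nu)$ for all $\nu$. Such forms exist, and they may be changed by arbitrary elements of $\fh^\circ_r$. The only base points of $\fh_r^\circ$ in $\PP^{d-1}$ are the $p_\nu$, and at each of them some $\varphi(\xi_i)$ is nonzero. So a general choice makes $\varphi(\xi_1),\dots,\varphi(\xi_d)$ a regular sequence. We fix such a choice, and obtain maps $A^\circ\to S^\circ$ and $\varphi\colon A\to S$. We regard all $S$-modules as $A$-modules through $\varphi$. Put
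$$e=d^2ar.$$

\begin{lem}\label{phi}
\begin{enumerate}
\item The ring $S$ is finite over $A$. One has $\n^{dr}\subseteq\fb S=\m S$, and hence $\n^e\subseteq\m^{da}S$.
\item One has $\varphi(\fc)\subseteq\m^a(\fh\cap\n^e)$.
\item The submodule $\Lambda=\sum_{\alpha=0}^{r-1}As_1^\alpha$ of $S_1$ has finite colength, and it is a free $T$-module on these $r$ generators. The element $\zeta$ is a nonzerodivisor on $T$ and on $S_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every generator of $\m$ maps into $\fb S$. This ideal is generated by a regular sequence of $d$ forms of degree $r$, so it contains $\n^{dr}$.

(2) The generators of $\fc^\circ$ map to forms of degree $6e$ which vanish at the $p_\nu$. Since $\fh$ is generated in degrees at most $r\le e$, these forms lie in $\n^{5e}(\fh\cap\n^e)$. Now use (1).

(3) The element $\zeta$ is a parameter of the one-dimensional reduced graded rings $T^\circ$ and $S^\circ/\fh^\circ$. After inverting it, the map $T^\circ\to S^\circ/\fh^\circ$ becomes the product of the $r$ inclusions
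$$k[\zeta^{\pm1}]\to k[s_1^{\pm1}],\qquad\zeta\mapsto\zeta(P_\nu)s_1^r.$$
Hence the map $(T^\circ)^r\to S^\circ/\fh^\circ$ given by $1,s_1,\dots,s_1^{r-1}$ is injective with cokernel of finite length. Pass to completions.
\end{proof}

By Lemma \ref{segre}(3) there is an integer $\rho>0$ with $\rho[S]=0$ in $G_0(A)$.

\begin{prop}\label{lambda}
Let $X$ be a finite direct sum of $A$-modules, each of the form $\n^qS_i$ with $2\le i\le d$, or of the form $\fh\cap\n^q$. Here $q\ge e$, and $q$ may depend on the summand. If the number of summands of dimension $d$ is divisible by $\rho$, then there is a stable isomorphism $X\to L$ with $\m^aL=0$.
\end{prop}

\begin{proof}
Modules of finite length have class zero in $G_0(A)$. So does $S_i=S_{i+1}/h_{i+1}S_{i+1}$ for $i<d$. Hence the summands of dimension $d$ have class $[S]$, the others have class zero, and $[X]=0$.

By Proposition \ref{uniform} and \eqref{defa}, it remains to check $(U_b)$ for each summand and each $b\le\kappa^3$. Completion is exact, so we may work with the corresponding graded $S^\circ$-modules. The summand is then $G_{\ge q}$, where $G$ is $\fh^\circ$ or a polynomial ring $k[s_1,\dots,s_i]$. The elements $\varphi(x_j^b)$ are forms of degree $E=b\delta r$ which generate an ideal primary to $(s_1,\dots,s_d)$. Grade $K(x^b;G)$ by giving the exterior generators degree $E$.

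\begin{claim}
The module $H_l(x^b;G)$ vanishes in degrees at least $(l+d+1)E$.
\end{claim}

Indeed, let $G=k[s_1,\dots,s_i]$. After a $k$-linear change of the forms, the first $i$ of them are a regular sequence on $G$. The quotient of $G$ by them vanishes in degrees at least $iE$. The Koszul complex of the remaining forms on this quotient computes $H_l(x^b;G)$, which therefore vanishes in degrees at least $(l+i)E$. In the same way, using one regular form and $r\le E$, we see that $H_l(x^b;S^\circ/\fh^\circ)$ vanishes in degrees at least $(l+2)E$. The exact sequence
$$H_{l+1}(x^b;S^\circ/\fh^\circ)\to H_l(x^b;\fh^\circ)\to H_l(x^b;S^\circ)$$
and the inequality $d\ge2$ now give the claim for $G=\fh^\circ$.

By \eqref{defa} we have $q\ge e\ge dE$. Take a homogeneous cycle in $K_l(x^{2b};G_{\ge q})$ with $l\ge1$. Its image in $K_l(x^b;G)$ has coefficients of degree at least $q+E\ge(d+1)E$. By the claim, this image is the boundary of a homogeneous chain. The coefficients of that chain have degree at least $q$, so it lies in $K_{l+1}(x^b;G_{\ge q})$. This proves $(U_b)$.
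\end{proof}

\section{Lattices of finite projective dimension}

By a \emph{lattice} in an $S$-module $F$ we mean an $A$-submodule of finite colength. By Lemma \ref{phi}(1), a lattice contains $\n^qF$ for all large $q$. If $P$ is a lattice, so is $\m^wP$. Define an ideal of $S$ by
$$\fa=\{u\in\m^{da}S\mid uS_1\subseteq\m^{da}\Lambda\}.$$
It contains $\fh\cap\n^e$, and it contains $\zeta^bS$ for all large $b$.

Let $F$ be a nonzero free $S_i$-module of finite rank, equipped with a symmetric $S_i$-bilinear map $*\colon F\times F\to F$. We say that a lattice $P$ in $F$ is \emph{$w$-closed} if
$$P*P\subseteq\m^wP\quad\text{and}\quad\fa P\subseteq\m^wP.$$
Put $w_i=(d+1-i)a$. In this section we prove the following statement for $1\le i\le d-1$.
\begin{enumerate}
\item[$(\mathrm P_i)$] For every such pair $(F,*)$ over $S_i$ and every $q\ge0$, there is a $w_i$-closed lattice $P\subseteq\n^qF$ which has finite projective dimension over $A$ and maps onto $A/\m^a$.
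\end{enumerate}

\begin{lem}\label{P1}
The statement $(\mathrm P_1)$ holds.
\end{lem}

\begin{proof}
Let $\{v_l\}$ be a basis of $F$. Choose $b\ge q$ with $\zeta^b\in\fa$, and put $P=\bigoplus_l\zeta^b\Lambda v_l$. By Lemma \ref{phi}(3), this is a lattice and a nonzero free $T$-module. So it has finite projective dimension, and it maps onto $A/\m^a$ because $\fc\subseteq\m^a$. Both $\fa P$ and $P*P$ lie in $\zeta^b\fa F$, which is contained in $\m^{da}P$.
\end{proof}

The next lemma adds as many layers of finite projective dimension as we wish on top of a copy of $\n^qF$. These layers supply the generators needed to make a stable isomorphism surjective.

\begin{lem}\label{layers}
Let $2\le i\le d$, and assume $(\mathrm P_{i-1})$. Let $(F,*)$ be a pair as above over $S_i$, let $q\ge e$ and $j\ge1$, and put $X=h_i^j\n^qF$. Then there is a lattice $N$ with $X\subseteq N\subseteq\n^qF$ such that:
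\begin{enumerate}
\item $N/X$ has finite projective dimension over $A$;
\item the natural map $X/\m^aX\to N/\m^aN$ is split injective, and its cokernel maps onto $(A/\m^a)^j$;
\item $N$ is $w_{i-1}$-closed.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=h_i$ and $w=w_{i-1}$, so that $a\le w\le da$. The free $S_{i-1}$-module $F/gF$ inherits a product from $F$. We construct lattices $N_l$ in $g^lF$ by descending induction on $l$, starting with $N_j=X$.

Suppose that $0\le l<j$ and that $N_{l+1}$ is given. By the Artin--Rees lemma there is $q_l\ge q$ such that
\begin{equation}\label{Z}
Z_l:=g^l(\n^{q_l}F\cap gF)\subseteq\m^wN_{l+1}.
\end{equation}
Choose a lattice $P_l\subseteq\n^{q_l}(F/gF)$ as in $(\mathrm P_{i-1})$. Let $\widetilde P_l$ be its inverse image in $\n^{q_l}F$, and set
$$N_l=N_{l+1}+g^l\widetilde P_l.$$
Since $g^l\widetilde P_l\cap g^{l+1}F=Z_l\subseteq N_{l+1}$, we have
$$N_l\cap g^{l+1}F=N_{l+1},\qquad N_l/Z_l\cong(N_{l+1}/Z_l)\oplus P_l.$$
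Thus $N_l$ is a lattice in $g^lF$ and $N_l/N_{l+1}\cong P_l$. Moreover \eqref{Z} gives
$$N_l/\m^aN_l\cong(N_{l+1}/\m^aN_{l+1})\oplus(P_l/\m^aP_l).$$
Hence $N=N_0$ satisfies (1) and (2).

It remains to prove (3). The ideals $\fa$ and $\n^q$ are contained in $\m^wS$, and $X$ is an $S$-module. So $\fa X$ and $X*X\subseteq\n^qX$ lie in $\m^wX$. Since $P_l$ is $w$-closed, we have
$$\fa g^l\widetilde P_l\subseteq\m^wg^l\widetilde P_l+Z_l,\qquad\widetilde P_0*\widetilde P_0\subseteq\m^w\widetilde P_0+Z_0.$$
Finally, $N_1\subseteq gF$ gives $(g^l\widetilde P_l)*N_1\subseteq Z_l$ for $0\le l<j$. As
$$N=\widetilde P_0+N_1,\qquad N_1=X+\sum_{1\le l<j}g^l\widetilde P_l,$$
these cases cover all products. They all lie in $\m^wN$ by \eqref{Z}.
\end{proof}

\begin{prop}\label{Pi}
The statement $(\mathrm P_i)$ holds for $1\le i\le d-1$.
\end{prop}

\begin{proof}
By Lemma \ref{P1} and induction, we may assume that $2\le i\le d-1$ and that $(\mathrm P_{i-1})$ holds. We may also assume $q\ge e$. Proposition \ref{lambda} gives a stable isomorphism $\lambda\colon\n^qF\to L$ with $\m^aL=0$.

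Let $L$ be generated by $j-1$ elements, and take $X\subseteq N$ as in Lemma \ref{layers} for this $j$. Multiplication by $h_i^j$ identifies $\n^qF$ with $X$, so we regard $\lambda$ as a map on $X$. By Lemma \ref{layers}(2), there is a surjection
$$N\to(X/\m^aX)\oplus(A/\m^a)^{j}$$
which restricts to the natural map on $X$. Use $j-1$ of the copies of $A/\m^a$ to extend $\lambda$ to a surjection $\widetilde\lambda\colon N\to L$, and send the last copy to zero.

The kernel $P$ of $\widetilde\lambda$ is a lattice, and it maps onto the last copy of $A/\m^a$. The inclusion $X\to N$ is a stable isomorphism by Lemma \ref{layers}(1), hence so is $\widetilde\lambda$. Therefore $P$ has finite projective dimension. Since $\m^aN\subseteq P$, both $P*P$ and $\fa P$ lie in $\m^{w_{i-1}}N\subseteq\m^{w_i}P$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Rb$ be as in the theorem. We keep the notation of Sections 3 and 4.

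\begin{step}
\emph{The $A$-algebra structure on $\Rb$.}
Take a system of parameters $u_1,\dots,u_d$ of $\Rb$. Embed $S$ in $\Rb$ by $s_1\mapsto u_1^{2\rho}$ and $s_i\mapsto u_i$ for $i\ge2$. As $\Rb$ is Cohen--Macaulay, it is a free $S$-module of finite rank divisible by $2\rho$. The element $1$ is part of a basis, so
$$\Rb=S\oplus V$$
with $V$ nonzero and free. For $v,v'\in V$, let $v*v'$ be the $V$-component of the product $vv'$.
\end{step}

\begin{step}
\emph{A lattice in $S$.}
Put $X'=\fh\cap\n^e$. Choose $b\ge a+e$ with $\zeta^b\in\fa$, and set
$$U'=X'+\sum_{\alpha=1}^{r-1}A\zeta^bs_1^\alpha,\qquad U=A\cdot1+U'.$$
Then $U'\subseteq\fa$. By Lemma \ref{phi}(3), the elements $1,\zeta^bs_1,\dots,\zeta^bs_1^{r-1}$ are linearly independent over $T$ in $S_1$, and they span a lattice there. By Lemma \ref{phi}(2), the ideal $\fc$ multiplies them into the ideal $\m^aX'$ of $S$. It follows that $U$ is a lattice in $S$ and that
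\begin{equation}\label{U}
U/X'\cong T^r,\qquad U/\m^aX'\cong(X'/\m^aX')\oplus T^r,
\end{equation}
where $1$ is a member of the basis of $T^r$.

We have $U'X'\subseteq\fa X'\subseteq\m^aX'$. Since $\zeta^bS_1\subseteq\m^a\Lambda$ and $b\ge a+e$, we also have
$$\zeta^{2b}S\subseteq\m^a\sum_{\alpha=0}^{r-1}A\zeta^bs_1^\alpha+\zeta^b\fh\subseteq\m^aU.$$
Consequently
\begin{equation}\label{UU}
U'U'\subseteq\m^aU.
\end{equation}
\end{step}

\begin{step}
\emph{A submodule of $\Rb$ of finite projective dimension.}
Choose $q\ge e$ with $\n^q\subseteq\m^aU$. The rank of $\Rb$ over $S$ is divisible by $\rho$. So Proposition \ref{lambda} gives a stable isomorphism
$$\lambda\colon X'\oplus\n^qV\to L,\qquad\m^aL=0.$$
Let $L$ be generated by $j\ge1$ elements. By Proposition \ref{Pi} we can apply Lemma \ref{layers} to $(V,*)$ with $i=d$. We obtain a $2a$-closed lattice $N$ in $V$ with $X=h_d^j\n^qV\subseteq N\subseteq\n^qV$. Identify $\n^qV$ with $X$, and put
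$$R^+=U\oplus N\subseteq\Rb.$$
By \eqref{U} and Lemma \ref{layers}(2), the map $\lambda$ extends to a surjection $\widetilde\lambda\colon R^+\to L$ with $\widetilde\lambda(1)=0$. The quotient $R^+/(X'\oplus X)\cong T^r\oplus N/X$ has finite projective dimension, so $\widetilde\lambda$ is a stable isomorphism. Therefore
$$R:=\ker\widetilde\lambda$$
has finite projective dimension over $A$. It has finite colength in $\Rb$, and it contains $A\cdot1$ and $\m^aR^+$.
\end{step}

\begin{step}
\emph{The submodule $R$ is a subring.}
Put $N'=U'\oplus N$, so that $R^+=A\cdot1+N'$. We have $U'N\subseteq\fa N\subseteq\m^aN$. The $S$-component of a product of two elements of $N$ lies in $\n^{q}\subseteq\m^aU$, and its $V$-component lies in $N*N\subseteq\m^aN$. Together with \eqref{UU}, this gives
$$N'N'\subseteq\m^aR^+\subseteq R.$$
Since $A\cdot1\subseteq R\subseteq R^+$, we have $R=A\cdot1+(N'\cap R)$. Hence $R$ is closed under multiplication.
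\end{step}

\begin{step}
\emph{Conclusion.}
The ring $R$ is finite over $A$, and $\Rb$ is finite over $R$. So $R$ is a complete local ring of dimension $d$. It has positive depth, because it is a submodule of $\Rb$. The ideal $Q=\fb R$ is generated by $d$ elements, and $\Rb/Q\Rb$ has finite length by Lemma \ref{phi}(1). Thus $Q$ is a parameter ideal of $R$.

By Lemmas \ref{segre}(1) and \ref{basechange}, the ideal $Q$ is totally reflexive and $\depth R=1$. In particular $R\ne\Rb$. By \eqref{AB} we have $\Gdim_RR/Q=1$ and $\Ext^i_R(R/Q,R)=0$ for $i>1$. Finally, $\Hom_R(R/Q,R)=0$ since $\depth R>0$. \qed
\end{step}

\section{Consequences and remaining cases}

We first deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{domains}]
Apply Theorem \ref{main} to a power series ring $\Rb$ in $d-t+1\ge2$ variables, and let $(R_0,Q_0)$ be the resulting pair. The domain $R_0$ has finite colength in $\Rb$. Hence its normalization is $\Rb$, and it has an isolated singularity. Put
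$$R=R_0[[y_1,\dots,y_{t-1}]],\qquad Q=Q_0R+(y_1,\dots,y_{t-1}).$$
Then $R$ is a domain of depth $t$ and dimension $d$. The module $R/Q_0R$ has finite G-dimension by flat base change, and $R/Q$ is its quotient by a regular sequence. So $R/Q$ has finite G-dimension, equal to $t$ by \eqref{AB}. Its Matlis dual has finite length and finite Gorenstein injective dimension; see \cite[Section 6.4]{C}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
Let $A\to R$ be as in Section 5, where $\Rb$ is a power series ring in $d$ variables. Let $z_1,\dots,z_m$ generate the maximal ideal of $R$, and put $B=A[[y_1,\dots,y_m]]$. This is a normal Gorenstein domain. The kernel $\mathfrak P$ of the surjection $B\to R$ given by $y_i\mapsto z_i$ is prime.

The $B$-module $B\otimes_AR=R[[y_1,\dots,y_m]]$ has finite projective dimension, and $R$ is its quotient by the regular sequence $y_1-z_1,\dots,y_m-z_m$. Hence $\mathfrak P$ has finite projective dimension. The ideal $J=\fb B$ is a nonzero proper ideal which is a maximal Cohen--Macaulay module, so it has height one. Finally, $B/(\mathfrak P+J)=R/Q$.
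\end{proof}

The ring $A^\circ$, the curve and the map $\varphi$ are all graded, but the map $\lambda$ is not required to be. This cannot be avoided in general, as the Hilbert series argument of \cite[Section 6]{GHT} shows.

\begin{prop}\label{parity}
Let $R$ be a positively graded algebra over a field, of dimension $d$ and depth $t$. If $R$ has a nonzero graded module $M$ of finite length and finite G-dimension, then $d-t$ is even.
\end{prop}

\begin{proof}
The module $M^\dagger=\Ext^t_R(M,R)$ is nonzero of finite length, and the other $\Ext_R^i(M,R)$ vanish. By the formula of Avramov, Buchweitz and Sally \cite[Theorem 1]{ABS}, the Hilbert series satisfy
$$(-1)^tH_{M^\dagger}(z)=H_M(z^{-1})\,\frac{H_R(z)}{H_R(z^{-1})}.$$
Since $H_R$ has a pole of order $d$ at $z=1$, the fraction tends to $(-1)^d$ as $z\to1$. Hence $(-1)^t\ell(M^\dagger)=(-1)^d\ell(M)$.
\end{proof}

The rings constructed above are not normal. Normality alone does not restore Conjecture \ref{conj}. Indeed, by Heitmann's theorem \cite{H}, a domain from Corollary \ref{domains} with $t\ge2$ is the completion of a local unique factorization domain, and modules of finite length descend along completion together with their G-dimension. Such a factorial ring is not excellent, and the following two cases remain open.

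\begin{ques}
Does Conjecture \ref{conj} hold for complete normal domains? Does it hold for graded modules over positively graded algebras with $\dim R-\depth R$ even?
\end{ques}

\end{document}
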